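\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Sc}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\C}{\mathbf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf\Large Weighted Cohen--Dahmen--Daubechies--DeVore Inequality
beyond Muckenhoupt Weights: Necessary and Sufficient Conditions
with Sharp Bounds
\footnotetext{2020 {\it Mathematics Subject Classification}.
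Primary 26D10; Secondary 46E35, 42B25.\endgraf
{\it Key words and phrases}. Cohen--Dahmen--Daubechies--DeVore inequality,
Poincar\'e inequality, Muckenhoupt weight, sharp maximal function,
packing condition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
In this article, we determine all weights $v$ for which the weighted
Cohen--Dahmen--Daubechies--DeVore inequality holds uniformly on cubes,
for every dimension $n$, every $p\in[1,\infty)$, and every value of its
parameter $\beta$. The Muckenhoupt condition is replaced by a weaker
condition $\Pp_p$, which is the inequality tested on a single cube.
If $p>1$ and $\beta\ne\frac1p$, this condition is necessary and sufficient,
and we find the optimal power of $[v]_{\Pp_p}$ in the estimate.
If $p=1$ and $\beta\in[-\frac1n,1-\frac1n)$, it has to be complemented by a
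packing condition. The same conditions characterize the inequality on
$\R^n$ among $p$-admissible weights, a restriction that cannot be dropped.
As applications, we find the exact range of power weights and show that
the inequality with $p=1$ does not characterize $A_1$ when $n\ge2$.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The wavelet coefficients of functions of bounded variation on $\R^n$ obey
weak type estimates, which serve as a substitute for an unconditional basis.
Cohen, Dahmen, Daubechies, and DeVore \cite{cddd} derived them from an
inequality (for short, the CDDD \emph{inequality}) for the quantities
\[
\omega_Q(f):=|Q|^{-1-\frac1n}\int_Q\int_Q|f(x)-f(y)|\,dx\,dy,
\]
where $Q$ is a cube. To state its weighted form, let $v$ be a \emph{weight},
that is, a nonnegative locally integrable function that is not zero almost
everywhere. For $p\in[1,\infty)$, $\beta\in\R$, and a family $\mathcal F$ of
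cubes, let
\[
\mathcal N_{p,\beta}(f;\mathcal F):=\sup_{\lambda>0}\lambda^p
\sum_{\{Q\in\mathcal F:\ \omega_Q(f)>\lambda|Q|^{\beta+1-\frac1p}\}}
|Q|^{\beta p-1}v(Q).
\]
Let $\Omega_{1,n}:=\R\setminus[1-\frac1n,1]$ and, for $p>1$,
$\Omega_{p,n}:=\R\setminus\{\frac1p\}$ and $p':=\frac p{p-1}$.

\begin{thmA}
If $p\in[1,\infty)$, $\beta\in\Omega_{p,n}$, and $v\in A_p$, then
\begin{equation}\label{global}
\mathcal N_{p,\beta}(f;\D)\le C\int_{\R^n}|\nabla f|^pv\,dx
\quad\text{for all dyadic grids $\D$ and all $f$}.
\end{equation}
One has $C\lesssim[v]_{A_p}^{p'}$ if $p>1$ and
$\beta\in[\frac1p-\frac1n,\frac1p)$, and $C\lesssim[v]_{A_p}$ otherwise.
\end{thmA}

The case $p=1$, $v\equiv1$ is due to \cite{cddd}. Li, Yang, Yuan, Zhang, and
Zhao \cite[Theorem 1.1]{lyyzz} proved the weighted inequality, with the
exponent $p'$ on the interval $[\frac1p-1,\frac1p)$. The form above is due to
Geng, Yang, Yuan, and Zhao \cite[Section 3.1]{gyyz}. For a continuous version
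of \eqref{global}, these authors also showed that the exponents are optimal for
each fixed parameter, and that some weight outside $A_p$ satisfies the
inequality when $n\ge2$ and $p>1$. Two-weight estimates for difference
quotients under Muckenhoupt conditions are given in \cite{pssy}. For metric
spaces supporting a Poincar\'e inequality, see \cite{hyyz} and its references.
There one measure is used for both the oscillation and the gradient, whereas
$\omega_Q(f)$ is taken with respect to Lebesgue measure.

This leaves the question of \emph{which weights satisfy the {\rm CDDD}
inequality}. We answer it completely for the inequality on cubes.
Let $\D(Q_0)$ be the family of dyadic subcubes of a cube $Q_0$, including
$Q_0$. Let $\C_{p,\beta}(v)\in[0,\infty]$ be the least $C$ such that
\begin{equation}\label{local}
\mathcal N_{p,\beta}(f;\D(Q_0))\le C\int_{Q_0}|\nabla f|^pv\,dx
\end{equation}
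for all cubes $Q_0$ and all Lipschitz functions $f$. Any finite part of a
dyadic grid is contained in the union of the families $\D(Q_0)$ over some
disjoint cubes $Q_0$. Hence \eqref{local} implies \eqref{global} with the same
constant. For a cube $Q$ with edge length $\ell(Q)$, write
\[
O_Q(f):=\min_{c\in\R}\int_Q|f-c|\,dx
\quad\text{and}\quad
w_Q:=\frac{v(Q)}{\ell(Q)^{(n+1)p}}.
\]
Let $[v]_{\Pp_p}$ be the least $K$ such that
\begin{equation}\label{Pp}
w_Q\,O_Q(f)^p\le K\int_Q|\nabla f|^pv\,dx
\end{equation}
for all cubes $Q$ and all Lipschitz $f$. We write $v\in\Pp_p$ if
$[v]_{\Pp_p}<\infty$. The Poincar\'e inequality
$O_Q(f)\lesssim\ell(Q)\int_Q|\nabla f|\,dx$ and H\"older's inequality give
$[v]_{\Pp_p}\lesssim[v]_{A_p}$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $n\in\mathbb N$, $p\in[1,\infty)$, $\beta\in\R$, and let $v$ be a weight.
\begin{enumerate}
\item[\rm(i)] If $\beta\notin[\frac1p-1-\frac1n,\frac1p]$, then
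$\C_{p,\beta}(v)\sim[v]_{\Pp_p}$.
\item[\rm(ii)] If $p>1$ and $\beta\in[\frac1p-1-\frac1n,\frac1p)$, then
$[v]_{\Pp_p}\lesssim\C_{p,\beta}(v)\lesssim[v]_{\Pp_p}^{p'}$.
\item[\rm(iii)] If $p=1$ and $\beta\in[-\frac1n,1-\frac1n)$, then
$\C_{1,\beta}(v)<\infty$ if and only if $v\in\Pp_1$ and
\begin{equation}\label{pack}
\sup_Q\sum_{\{R\in\D(Q):\ w_R\le\Lambda w_Q\}}
\left[\frac{\ell(R)}{\ell(Q)}\right]^{1+n\beta}<\infty
\quad\text{for every }\Lambda\ge1.
\end{equation}
\item[\rm(iv)] If $\beta\notin\Omega_{p,n}$, then $\C_{p,\beta}(v)=\infty$.
\end{enumerate}
The implicit constants in {\rm(i)} and {\rm(ii)} depend only on $n$, $p$,
and $\beta$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $p>1$. Assume that $n\ge2$ and $\beta\in[\frac1p-1-\frac1n,\frac1p)$, or
that $n=1$ and $\beta\in[\frac1p-1,\frac1p)$. Then, for every large
$N\in\mathbb N$, there is a weight $v$ with $[v]_{\Pp_p}\lesssim N^{p-1}$ and
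$\C_{p,\beta}(v)\gtrsim N^p$. Thus the exponent $p'$ in Theorem
\ref{main}{\rm(ii)} is optimal for each such $n$, $p$, and $\beta$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] If $n=1$, then $[v]_{\Pp_p}\sim[v]_{A_p}$. Indeed, applying
\eqref{Pp} on $3I$ to a primitive of $g\one_I$, with $g\ge0$ bounded, gives
$v(I)(\fint_Ig)^p\lesssim[v]_{\Pp_p}\int_Ig^pv$. So, for $n=1$ and
$\beta<\frac1p-1$, the optimal exponent is $1$ by Theorem A.
\item[(ii)] If $n\ge2$, $p>1$, and
$\beta\in[\frac1p-1-\frac1n,\frac1p-\frac1n)$, the estimate is linear in
$[v]_{A_p}$ by Theorem A, but not in $[v]_{\Pp_p}$.
\item[(iii)] Inequality \eqref{local} extends to every $L^1(Q_0)$-limit of
Lipschitz functions whose gradients converge in $L^p(Q_0,v\,dx)$. By
mollification, this covers all $f\in W^{1,1}_{\rm loc}$ with
$|\nabla f|\in L^p(v\,dx)$ if $v\in A_p$, or if $p=1$ and $v$ is locally
bounded.
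\end{enumerate}
\end{remark}

We briefly describe the proofs and their sources. For (i) of Theorem
\ref{main}, we assign essentially disjoint sets of values of $f$ to nested
cubes. This selection, the quantile argument in Lemma \ref{half}, and the use
of Cantor sets for sharpness are variants of arguments in \cite{gyyz}. For
(ii), we average Lipschitz truncations over many levels, an idea of Keith and
Zhong \cite{kz}; see \cite{klvz,kklv} for its formulation with sharp maximal
functions. To obtain the exponent $p'$, we estimate the truncation errors by a
second application of \eqref{Pp}, to a sum of distance functions. For (iii),
where averaging gains nothing, we control the concentrated part of $f$ by the
increments of a $K$-functional, a weighted form of the TV--$L^1$ functional
studied in \cite{ce}.

We give two applications.

\medskip
\textbf{(I) The inequality on $\R^n$.}
We call $v$ \emph{$p$-admissible} if $v(2Q)\lesssim v(Q)$ and
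\begin{equation}\label{adm}
\min_{c\in\R}\int_Q|f-c|^pv\,dx\lesssim\ell(Q)^p\int_Q|\nabla f|^pv\,dx
\end{equation}
for all cubes $Q$ and all Lipschitz $f$.

\begin{theorem}\label{whole}
Let $p\in[1,\infty)$ and $\beta\in\R$. Then $\C_{p,\beta}(v)<\infty$ if and
only if $v$ is $p$-admissible and \eqref{global} holds with some finite $C$.
\end{theorem}

Thus Theorem \ref{main} characterizes \eqref{global} among $p$-admissible
weights. Example \ref{slit} shows that some weights that are not $p$-admissible
also satisfy \eqref{global}. We do not characterize those weights.

\medskip
\textbf{(II) Power weights and distance weights.}

\begin{corollary}\label{cor}
Let $n\ge2$.
\begin{enumerate}
\item[\rm(i)] Let $p\in[1,\infty)$ and $a>-n$. The weight $|x|^a$ satisfies
\eqref{global} for all $\beta\in\Omega_{p,n}$ if and only if $a<n(p-1)+p$.
\item[\rm(ii)] Let $p=1$ and $D\in[0,n)$. There is a compact set $Z$ such that
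$v:=\dist(\cdot,Z)$ belongs to $\Pp_1$ and satisfies \eqref{global} if and only
if $\beta\notin[-\frac1n,\frac{D-1}n]\cup[1-\frac1n,1]$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $a\in(0,1)$, the weight $|x|^a$ is not in $A_1$, but it satisfies
\eqref{global} with $p=1$ for all $\beta\in\Omega_{1,n}$. Hence the implication
(ii)$\Rightarrow$(i) of \cite[Theorem 1.5]{lyyzz} is false when $p=1$ and
$n\ge2$. The proof given there uses radial test functions, which control
averages of $v$ over spherical shells but not its essential infimum.
\end{remark}

Parts (i) and (ii) of Theorem \ref{main} are proved in Section \ref{s2}, and
part (iii) in Section \ref{s3}. Section \ref{s4} contains the examples for
part (iv) and Theorem \ref{sharp}. Theorem \ref{whole} and Corollary \ref{cor}
are proved in Sections \ref{s5} and \ref{s6}.

We use the following conventions. Cubes are half-open, with edges parallel to
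the axes. A dyadic grid is a nested family of cubes consisting of one tiling
of $\R^n$ for each edge length $2^k$, $k\in\mathbb Z$. We put
$\D_k(Q):=\{R\in\D(Q):\ell(R)=2^{-k}\ell(Q)\}$. Test functions are real-valued
and Lipschitz, and $m_Q=m_Q(f)$ is a median of $f$ on $Q$, so that
$O_Q(f)=\int_Q|f-m_Q|$. Integrals are taken with respect to Lebesgue measure.
The notation $F\lesssim G$ means $F\le CG$, and $F\sim G$ means
$F\lesssim G\lesssim F$. In the proofs, $K:=[v]_{\Pp_p}$ and
\[
d:=1+n\left(\beta+1-\frac1p\right).
\]
The values $\beta=\frac1p-1-\frac1n,\ \frac1p-\frac1n,\ \frac1p$ correspond to
$d=0,\ n,\ n+1$.

\section{Proof of Theorem \ref{main}(i) and (ii) (Quantitative Bounds)}\label{s2}

We have $O_Q(f)\le\ell(Q)\omega_Q(f)\le2O_Q(f)$ and
$|Q|^{\beta p-1}v(Q)=w_Q\ell(Q)^{dp}$. By homogeneity, $\C_{p,\beta}(v)$ is
therefore comparable to the least $C$ such that
\begin{equation}\label{norm}
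\sum_{Q\in\Sc}w_Q\ell(Q)^{dp}\le C\int_{Q_0}|\nabla f|^pv
\end{equation}
whenever $\Sc\subset\D(Q_0)$ is finite and $O_Q(f)>\ell(Q)^d$ for all
$Q\in\Sc$. Taking $\Sc=\{Q_0\}$, we obtain, for every $\beta$,
\begin{equation}\label{lower}
[v]_{\Pp_p}\lesssim\C_{p,\beta}(v).
\end{equation}

For each cube $R$, fix a function $\psi_R\ge0$ supported in $\frac12R$ with
$\int\psi_R=1$ and $|\nabla\psi_R|\lesssim\ell(R)^{-n-1}$. Then
$\int|\nabla\psi_R|^pv\lesssim w_R$. Note that $O_Q(g)=\int_Qg$ if $g\ge0$
vanishes on at least half of $Q$. If $R$ is a child of $Q$, then
$|R||m_R-m_Q|\le2O_Q(f)$. Hence, for $x\in Q$,
\begin{equation}\label{tele}
|f(x)-m_Q|\le2^{n+1}\sum_{R\in\D(Q)}\frac{O_R(f)}{|R|}\one_R(x).
\end{equation}

\begin{lemma}\label{basic}
Let $v\in\Pp_p$. Then $K\ge4^{-p}$, and $w_Q\lesssim Kw_R$ for all cubes
$R\subset Q$. Moreover,
\begin{equation}\label{vP}
\int_Q|f-m_Q|^pv\lesssim K\ell(Q)^p\int_Q|\nabla f|^pv.
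\end{equation}
In particular, $v$ is $p$-admissible.
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{Pp} with $f=x_1$ and $f=\psi_R$,
and the second one implies that $v$ is doubling. By \eqref{Pp},
\[
\sum_{R\in\D_k(Q)}v(R)\left[\frac{O_R(f)}{|R|}\right]^p
\le K[2^{-k}\ell(Q)]^p\int_Q|\nabla f|^pv.
\]
This, \eqref{tele}, and Minkowski's inequality give \eqref{vP}.
\end{proof}

For a finite union $E\subset\R$ of bounded intervals, let
$T_Ef(x):=|E\cap(-\infty,f(x))|$. This function is Lipschitz, and
$|\nabla T_Ef|\le\one_E(f)|\nabla f|$ almost everywhere. Let
\[
\mu_Q(t):=\min\left\{|Q\cap\{f>t\}|,\ |Q\cap\{f\le t\}|\right\}.
\]
Nondecreasing maps preserve medians, so Fubini's theorem gives
\begin{equation}\label{layer}
O_Q(f)=\int_\R\mu_Q(t)\,dt\quad\text{and}\quad
O_Q(T_Ef)=\int_E\mu_Q(t)\,dt.
\end{equation}

\begin{lemma}\label{slice}
Let $\theta,h>0$ and $L\in\mathbb N$. Let $\Sc$ be a finite family of cubes in
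$Q_0$, possibly with repetitions, whose edge lengths have the form
$2^{-k}\ell(Q_0)$. Assume that each $P\in\Sc$ meets at most $L$ members of
$\Sc$ of any given edge length not less than $\ell(P)$. For $Q\in\Sc$, let
$J_Q$ be a bounded interval and $\pi_Q$ a measure on $\R$ with
$\pi_Q(J_Q)=h\ell(Q)^{-\theta}$. Assume that $\pi_P\le\pi_Q$ whenever $P$ meets
$Q$ and $\ell(P)<\ell(Q)$. Then there are finite unions of intervals
$E_Q\subset J_Q$ such that
\[
\pi_Q(E_Q)\ge\frac h2\ell(Q)^{-\theta}\quad\text{and}\quad
\sum_{Q\in\Sc}\int_Q|\nabla T_{E_Q}f|^pv\le C_{(\theta,L)}\int_{Q_0}|\nabla f|^pv.
\]
\end{lemma}

\begin{proof}
Choose $k_0\in\mathbb N$ with $L\sum_{k\ge k_0}2^{-k\theta}\le\frac12$. Obtain
$E_P$ from $J_P$ by removing $J_Q$ for every $Q\in\Sc$ that meets $P$ and has
$\ell(Q)\ge2^{k_0}\ell(P)$. Since $\pi_P(J_Q)\le h\ell(Q)^{-\theta}$, this
removes at most half of $\pi_P(J_P)$. If $P\times E_P$ meets $Q\times E_Q$ and
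$\ell(P)\le\ell(Q)$, then $\ell(Q)<2^{k_0}\ell(P)$. Thus
$\sum_Q\one_Q(x)\one_{E_Q}(f(x))\le Lk_0$ for all $x$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By \eqref{lower}, it suffices to prove \eqref{norm} with $C\lesssim K$.

\emph{Case 1: $d>n+1$.} Since $w_R\ell(R)^{dp}=\ell(R)^{(d-n-1)p}v(R)$, for
$Q\in\Sc$ we have
\[
\sum_{R\in\D(Q)}w_R\ell(R)^{dp}\lesssim w_Q\ell(Q)^{dp}
\le K\int_Q|\nabla f|^pv.
\]
It remains to sum over the maximal cubes of $\Sc$.

\emph{Case 2: $d<0$.} Let $d\pi_Q:=\mu_Q(t)\,dt$. Then $\pi_P\le\pi_Q$ for
$P\subset Q$. By \eqref{layer}, each $Q\in\Sc$ has an interval $J_Q$ with
$\pi_Q(J_Q)=\ell(Q)^d$. Apply Lemma \ref{slice} with $\theta=-d$ and $h=L=1$.
Then $O_Q(T_{E_Q}f)\ge\frac12\ell(Q)^d$, and \eqref{Pp} yields
\[
\sum_{Q\in\Sc}w_Q\ell(Q)^{dp}\le2^pK\sum_{Q\in\Sc}\int_Q|\nabla T_{E_Q}f|^pv
\lesssim K\int_{Q_0}|\nabla f|^pv.\qedhere
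\]
\end{proof}

Part (ii) rests on an estimate for a sharp maximal function. Fix $Q_0$ and let
\[
a_R(f):=\frac{O_R(f)}{\ell(R)^{n+1}}\quad\text{and}\quad
M^\sharp f(x):=\sup_{x\in R\subset Q_0}a_R(f),
\]
where the supremum is over all cubes. We use the shifted dyadic grids
\[
\D^\alpha:=\left\{2^{k}\left[m+[0,1)^n+(-1)^k\alpha\right]:
k\in\mathbb Z,\ m\in\mathbb Z^n\right\},\qquad
\alpha\in\{0,\tfrac13\}^n.
\]
Every cube $R$ lies in a cube $Q$ of one of these grids with
$\ell(Q)\le6\ell(R)$. To see this, choose $2^k\in(3\ell(R),6\ell(R)]$. An edge
of $R$ either lies in a standard dyadic interval of length $2^k$ or has a
point $j2^k$ in its interior. In the second case, it lies in the shifted
interval containing that point. If $R\subset[0,1)^n$, then $Q$ can be taken in
$[0,1)^n$. This is clear from the construction when $\ell(R)<\frac16$, and
otherwise we take $Q=[0,1)^n$.

\begin{proposition}\label{maximal}
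If $p\in(1,\infty)$ and $v\in\Pp_p$, then
\[
\int_{Q_0}(M^\sharp f)^pv\le C_{(n,p)}[v]_{\Pp_p}^{p'}\int_{Q_0}|\nabla f|^pv.
\]
\end{proposition}

\begin{proof}
By translation and dilation, we may assume $Q_0=[0,1)^n$. Let
$U_j:=\{x\in Q_0:M^\sharp f(x)>2^j\}$ and
$I:=\sum_{j\in\mathbb Z}2^{jp}v(U_j)$. Then $I\sim\int_{Q_0}(M^\sharp f)^pv$,
and $I<\infty$ because $M^\sharp f$ is bounded. Fix $N\in\mathbb N$. We claim
that, if $Q\subset Q_0$ and $a_Q(f)>2^i$, then
\begin{equation}\label{key}
2^{ip}v(Q)\lesssim K\int_{Q\setminus U_{i+2N}}|\nabla f|^pv
+\frac K{N^p}\sum_{j=i+N}^{i+2N-1}2^{jp}v(Q\cap U_j).
\end{equation}
If $Q\subset U_{i+N}$, the term $j=i+N$ suffices, since $K\gtrsim1$. So assume
that $F_j:=Q\setminus U_j$ is nonempty for $j\ge i+N$, and let
$\delta_j:=\dist(\cdot,F_j)$.

By \eqref{tele}, if $y\in F_j$ and $y\in R\subset Q$, then
\begin{equation}\label{pt}
|f(y)-m_R|\lesssim2^j\ell(R)\quad\text{and hence}\quad
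\int_R|f-f(y)|\lesssim2^j\ell(R)^{n+1}.
\end{equation}
Any two points $y\ne z$ of $Q$ lie in a cube $R\subset Q$ with
$\ell(R)\le2|y-z|$. Thus $f|_{F_j}$ is $C2^j$-Lipschitz. Let $f_j$ be an
extension to $\R^n$ with the same Lipschitz constant.

The maximal cubes $W\in\D(Q)$ with $\ell(W)\le\dist(W,F_j)$ partition
$Q\setminus\overline{F_j}$. For each of them, there are $y\in F_j$ and a cube
$R\subset Q$ containing $W\cup\{y\}$ with $\ell(R)\lesssim\ell(W)$. By
\eqref{pt},
\[
\int_W|f-f_j|\le\int_R|f-f(y)|+\int_W|f_j-f_j(y)|
\lesssim2^j\ell(W)^{n+1}\le2^j\int_W\delta_j.
\]
Since $f=f_j$ on $\overline{F_j}$, it follows that
$\int_Q|f-f_j|\lesssim2^j\int_Q\delta_j$. With sums over $i+N\le j<i+2N$, let
\[
g:=\frac1N\sum_jf_j,\qquad H:=\frac1N\sum_j2^j\delta_j,\qquad
G:=\frac1N\sum_j2^j\one_{U_j}.
\]
Then $O_Q(f)\le O_Q(g)+C\int_QH$. Almost everywhere in $Q$, we also have
\[
|\nabla g|\le|\nabla f|\one_{Q\setminus U_{i+2N}}+CG
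\quad\text{and}\quad|\nabla H|+\frac H{\ell(Q)}\lesssim G.
\]
Write $1=\phi_1+\phi_2$, where $0\le\phi_s\le1$,
$|\nabla\phi_s|\le3/\ell(Q)$, and each $\phi_s$ vanishes on a third of $Q$. The
last property gives $|m_Q(\phi_sH)||Q|\le3O_Q(\phi_sH)$, and so
$\int_Q\phi_sH\le4O_Q(\phi_sH)$. Therefore
\[
2^i\ell(Q)^{n+1}<O_Q(f)\lesssim O_Q(g)+O_Q(\phi_1H)+O_Q(\phi_2H).
\]
Apply \eqref{Pp} to the three functions on the right. Since
$|\nabla(\phi_sH)|\lesssim G$ and
$G^p\le2^pN^{-p}\sum_j2^{jp}\one_{U_j}$, we obtain \eqref{key}.

Choose $i_0\in\mathbb N$ with $2^{i_0}\ge6^{n+1}$. For each $\alpha$, the
maximal cubes $Q\in\D^\alpha$ with $Q\subset Q_0$ and $a_Q(f)>2^i$ are disjoint
and lie in $U_i$. As $\alpha$ varies, they cover $U_{i+i_0}$. Summing
\eqref{key} over these cubes, and then over $i\in\mathbb Z$, gives
\[
I\le C_1KN\int_{Q_0}|\nabla f|^pv+C_1KN^{1-p}I,
\]
where $C_1$ depends only on $n$ and $p$. Take
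$N:=\lceil(2C_1K)^{1/(p-1)}\rceil$ and absorb the last term. Since $K\gtrsim1$,
we have $KN\lesssim K^{p'}$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $s:=d-n-1\ne0$. Each $Q\in\Sc$ satisfies $a_Q(f)>\ell(Q)^s$. Summing a
geometric series at each point, we find that
\begin{equation}\label{geom}
\sum_{Q\in\Sc}w_Q\ell(Q)^{dp}=\int\sum_{Q\in\Sc}\ell(Q)^{sp}\one_Q\,v
\lesssim\int\max_{Q\in\Sc}\left[a_Q(f)^p\one_Q\right]v.
\end{equation}
Proposition \ref{maximal} and \eqref{lower} finish the proof.
\end{proof}

\section{Proof of Theorem \ref{main}(iii) (Packing Condition)}\label{s3}

In this section, $p=1$, $d=1+n\beta\in[0,n)$, and $v\in\Pp_1$. Implicit
constants may depend on $n$, $d$, and $v$. Since $v$ is doubling,
$w_Q\sim w_R$ whenever $\ell(Q)\sim\ell(R)\gtrsim\dist(Q,R)$.

We first prove the CDDD inequality for the smaller oscillation
\[
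\widetilde O_Q(f):=|Q|\min_{c\in\R}\left(\fint_Q|f-c|^{\frac12}\right)^2.
\]

\begin{lemma}\label{half}
Let $\Sc$ satisfy the geometric assumptions of Lemma \ref{slice}, and let
$h>0$. If $\widetilde O_Q(f)>h\ell(Q)^d$ for all $Q\in\Sc$, then
$h\sum_{Q\in\Sc}w_Q\ell(Q)^d\lesssim\int_{Q_0}|\nabla f|v$, with a constant
that may also depend on $L$.
\end{lemma}

\begin{proof}
For $Q\in\Sc$, let $f^*$ be the nonincreasing function on $(0,1)$ that has the
same distribution as $f$ has with respect to $dx/|Q|$ on $Q$. For $m\ge2$, let
$I_{Q,m}:=(f^*(1-2^{-m}),f^*(2^{-m}))$. Then $\mu_Q\ge2^{-m}|Q|$ on $I_{Q,m}$,
and
\[
\left[h\ell(Q)^{d-n}\right]^{\frac12}
<\int_0^1\left|f^*(t)-f^*(\tfrac12)\right|^{\frac12}dt
\le2\sum_{m\ge2}2^{-m}|I_{Q,m}|^{\frac12}.
\]
Hence, for an absolute constant $c>0$, some $m=m(Q)$ satisfies
$|I_{Q,m}|\ge c2^{3m/2}h\ell(Q)^{d-n}$. Choose an interval
$J_Q\subset I_{Q,m}$ of exactly this length. Apply Lemma \ref{slice} to the
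cubes with a given value $m(Q)=m$, with $\theta=n-d$ and each $\pi_Q$ equal to
Lebesgue measure. By \eqref{layer},
$O_Q(T_{E_Q}f)\gtrsim2^{m/2}h\ell(Q)^d$. So \eqref{Pp} gives
\[
h\sum_{m(Q)=m}w_Q\ell(Q)^d\lesssim2^{-\frac m2}\int_{Q_0}|\nabla f|v,
\]
and we sum over $m$.
\end{proof}

Fix $Q_0$ and let $Q\in\D(Q_0)\setminus\{Q_0\}$. We enlarge $Q$ inside $Q_0$
as follows. If the $i$-th edges of $Q$ and $Q_0$ share an endpoint, let $z_i$
be that endpoint. Otherwise, let $z_i$ be the midpoint of the $i$-th edge of
$Q$. For $\rho\in[1,2]$, let $Q^\rho:=z+\rho(Q-z)$, and put $Q^*:=Q^2$. Then
$Q\subset Q^\rho\subset Q_0\cap3Q$ and, for $\rho<\rho'$,
\[
\dist(Q^\rho,Q_0\setminus Q^{\rho'})\ge\tfrac12(\rho'-\rho)\ell(Q).
\]
Let $\E(g):=\int_{Q_0}|\nabla g|v$. For $\tau>0$, define
\[
\Gamma_Q(g,\tau):=\sup_\varphi
\left\{\E(g)-\E(g+\varphi)-\tau\int_{Q_0}|\varphi|\right\}\in[0,\E(g)],
\]
where $\varphi$ ranges over the Lipschitz functions that vanish on
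$Q_0\setminus Q^*$. The next lemma is a Caccioppoli type estimate.

\begin{lemma}\label{cacc}
If $0<\tau\le2^{-n-3}w_Q/K$, then every Lipschitz function $g$ satisfies
\[
\int_Q|\nabla g|v\lesssim\Gamma_Q(g,\tau)+w_Q\widetilde O_{Q^*}(g).
\]
\end{lemma}

\begin{proof}
Write $e(\rho):=\int_{Q^\rho}|\nabla g|v$ and $\ell:=\ell(Q)$. Let
$1\le\rho<\rho'\le2$ and $P:=Q^{\rho'}$. Choose $\eta$ with $0\le\eta\le1$,
$\eta=1$ on $Q^\rho$, $\eta=0$ on $Q_0\setminus P$, and
$|\nabla\eta|\le2/[(\rho'-\rho)\ell]$. Medians below are those of $g$. Testing
with $\varphi:=-\eta(g-m_P)$, we obtain
\[
e(\rho)\le\Gamma_Q(g,\tau)+\frac2{(\rho'-\rho)\ell}\int_P|g-m_P|v+\tau O_P(g).
\]
Since $w_P\ge2^{-n-1}w_Q$, \eqref{Pp} shows that the last term is at most
$\frac14e(\rho')$.

For any cube $R\subset Q^*$ and any $c\in\R$, we have $|g-c|\ge|m_R-c|$ on at
least half of $R$. Thus $|m_R-c|\le4(\fint_R|g-c|^{1/2})^2$. Taking the
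minimizing $c$ for $Q^*$, we get
$|m_R-m_P|\lesssim2^{2kn}\widetilde O_{Q^*}(g)/|Q|$ for $R\in\D_k(P)$. Together
with \eqref{vP} on each such $R$, this yields
\[
\frac1\ell\int_P|g-m_P|v\lesssim2^{-k}e(\rho')+2^{2kn}w_Q\widetilde O_{Q^*}(g).
\]
Choosing $2^k$ comparable to a large constant times $(\rho'-\rho)^{-1}$, we
arrive at
\[
e(\rho)\le\tfrac12e(\rho')+\Gamma_Q(g,\tau)
+C(\rho'-\rho)^{-2n-1}w_Q\widetilde O_{Q^*}(g).
\]
Iterate this along $\rho_i:=2-\zeta^i$, $i\ge0$, where $\zeta\in(0,1)$ and
$2\zeta^{2n+1}>1$. The resulting series converge and $e(2)<\infty$, so the
lemma follows.
\end{proof}

\begin{proposition}\label{suff}
If $v\in\Pp_1$ satisfies \eqref{pack}, then $\C_{1,\beta}(v)<\infty$.
\end{proposition}

\begin{proof}
We prove \eqref{norm}. By \eqref{Pp}, we may assume that $Q_0\notin\Sc$. Let
$Q\in\Sc$, let $\tau$ be as in Lemma \ref{cacc}, and let $g$ be any Lipschitz
function. We have
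$\widetilde O_{Q^*}(g)\le2\widetilde O_{Q^*}(f)+2\int_{Q^*}|f-g|$. Hence
\eqref{Pp} and Lemma \ref{cacc} give
\begin{equation}\label{three}
w_Q\ell(Q)^d\le w_Q\int_Q|f-g|+K\int_Q|\nabla g|v
\le C_2\left[\Gamma_Q(g,\tau)+w_Q\int_{Q^*}|f-g|+w_Q\widetilde O_{Q^*}(f)\right].
\end{equation}
Call $Q$ \emph{flat} if $2C_2\widetilde O_{Q^*}(f)\le\ell(Q)^d$. Since
$Q^*\subset3Q$, Lemma \ref{half} applies to the cubes $Q^*$ with $Q$ not flat,
with $L$ depending only on $n$. So the cubes that are not flat contribute at
most $C\E(f)$ to \eqref{norm}. For flat cubes, the last term of \eqref{three}
can be absorbed.

Let $\Sc_j$ be the set of flat cubes with $2^j\le w_Q<2^{j+1}$, and let
$\tau_j:=2^{j-n-3}/K$. Selecting cubes in order of decreasing size, we find
$\mathcal F_j\subset\Sc_j$ with two properties. The cubes $3Q$,
$Q\in\mathcal F_j$, are disjoint. For each $R\in\Sc_j$, there is
$Q\in\mathcal F_j$ with $\ell(Q)\ge\ell(R)$ and $3Q\cap3R\ne\emptyset$. The
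dyadic ancestor $Q'$ of $R$ with $\ell(Q')=\ell(Q)$ lies in $9Q$, and hence
$w_R\le2w_Q\lesssim w_{Q'}$. Applying \eqref{pack} to the at most $9^n$ cubes
$Q'$ associated with each $Q$, and then \eqref{three}, we obtain
\begin{equation}\label{Sj}
\sum_{R\in\Sc_j}w_R\ell(R)^d\lesssim\sum_{Q\in\mathcal F_j}w_Q\ell(Q)^d
\lesssim\sum_{Q\in\mathcal F_j}\Gamma_Q(g,\tau_j)+\tau_j\int_{Q_0}|f-g|.
\end{equation}

Now consider the $K$-functional
\[
\Phi(\tau):=\inf_g\left\{\E(g)+\tau\int_{Q_0}|f-g|\right\}.
\]
It is nondecreasing, and $0\le\Phi\le\E(f)$. The cubes $Q^*$,
$Q\in\mathcal F_j$, are disjoint. Therefore, if $\varphi_Q$ is a competitor
for $\Gamma_Q(g,\tau_j)$, then
$\E(g)-\E(g+\sum_Q\varphi_Q)=\sum_Q[\E(g)-\E(g+\varphi_Q)]$. Using
$g+\sum_Q\varphi_Q$ as a competitor for $\Phi(\tau_j)$, we deduce that
\[
\sum_{Q\in\mathcal F_j}\Gamma_Q(g,\tau_j)+\tau_j\int_{Q_0}|f-g|
\le\E(g)+2\tau_j\int_{Q_0}|f-g|-\Phi(\tau_j).
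\]
Insert this in \eqref{Sj} and take the infimum over $g$. Since
$2\tau_j=\tau_{j+1}$, the result is
\[
\sum_{R\in\Sc_j}w_R\ell(R)^d\lesssim\Phi(\tau_{j+1})-\Phi(\tau_j).
\]
The sum of the right-hand side over $j$ is at most $\E(f)$. This proves
\eqref{norm}.
\end{proof}

The converse requires a combinatorial lemma. For a finite family $\Sc$ of
dyadic cubes, let $\sigma(\Sc):=\sum_{R\in\Sc}\ell(R)^d$. Let $\sigma^*(\Sc)$
be the maximum of $\sigma(\mathcal A)$ over the families
$\mathcal A\subset\Sc$ of pairwise disjoint cubes.

\begin{lemma}\label{tree}
Let $B\ge1$, and let $\T\subset\D(Q)$ be a finite family that contains all
ancestors in $\D(Q)$ of its members. If $\sigma(\Sc)\le B\sigma^*(\Sc)$ for all
$\Sc\subset\T$, then $\sigma(\T)\le C_{(n,d,B)}\ell(Q)^d$.
\end{lemma}

\begin{proof}
If $d=0$, every chain in $\T$ has at most $B$ cubes, and the assertion follows.
Let $d>0$ and $\varepsilon:=\frac1{2B}$, and fix $k\in\mathbb N$ with
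$2^{-kd}\le\varepsilon$. For $P\in\T$, put
\[
r(P):=\ell(P)^{-d}\max\left\{\sigma(\Sc):\Sc\subset\T\cap\D(P),\
\sigma^*(\Sc)\le\ell(P)^d\right\}\in[1,B].
\]
Let $\Sc_P$ be a maximizing family, and call $\lfloor2r(P)\rfloor$ the
\emph{rank} of $P$.

Suppose that $P$ has rank at most $i$, and that $\mathcal A\subset\T\cap\D(P)$
consists of disjoint cubes of rank $i$ and edge length at most $2^{-k}\ell(P)$.
We claim that
\begin{equation}\label{defect}
\sigma(\mathcal A)<(1-\varepsilon)\ell(P)^d.
\end{equation}
If not, after discarding some cubes we have
$(1-\varepsilon)\ell(P)^d\le\sigma(\mathcal A)\le\ell(P)^d$. Then
$\Sc:=\{P\}\cup\bigcup_{R\in\mathcal A}\Sc_R$ satisfies
$\sigma^*(\Sc)\le\ell(P)^d$. As $\frac i2\le B$, we get
$r(P)\ge1+(1-\varepsilon)\frac i2\ge\frac{i+1}2$, a contradiction.

Let $X_i$ be the least number such that
$\sigma(\{R\in\T\cap\D(P):R\text{ has rank }i\})\le X_i\ell(P)^d$ for all
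$P\in\T$ of rank at most $i$. The first $k$ generations of $\D(P)$ contribute
at most $2^{kn}\ell(P)^d$ to this sum. Applying \eqref{defect} to the maximal
remaining cubes of rank $i$, we get $X_i\le2^{kn}+(1-\varepsilon)X_i$. Hence
$X_i\le X:=2^{kn}/\varepsilon$.

Finally, let $\T_i(P)$ consist of the $R\in\T\cap\D(P)$ such that all dyadic
cubes $R'$ with $R\subset R'\subset P$ have rank at most $i$. Let
$Y_i:=\max_{P\in\T}\ell(P)^{-d}\sigma(\T_i(P))$, so that $Y_1=0$. A cube of
$\T_i(P)\setminus\T_{i-1}(P)$ either has rank $i$, or belongs to
$\T_{i-1}(R'')$ for a child $R''$ of a cube of rank $i$ in $\D(P)$. Also,
$\T_i(P)$ is empty unless $P$ has rank at most $i$. Thus
$Y_i\le Y_{i-1}+X(1+2^nY_{i-1})$. Since $\T=\T_{\lfloor2B\rfloor}(Q)$, the
lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Sufficiency is Proposition \ref{suff}. Conversely, let
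$\C_{1,\beta}(v)<\infty$. Then $v\in\Pp_1$ by \eqref{lower}. Fix $Q$ and
$\Lambda$. Let $\T$ consist of finitely many cubes $R\in\D(Q)$ with
$w_R\le\Lambda w_Q$, together with their ancestors in $\D(Q)$. By Lemma
\ref{basic}, $w_R\sim w_Q$ on $\T$, where constants may now depend on
$\Lambda$.

Given $\Sc\subset\T$, we place masses $x_R\ge0$ on its minimal cubes. Start
with no mass and run through the cubes $P\in\Sc$ in order of increasing size.
If the mass inside $P$ is less than $\ell(P)^d$, add the deficit to one minimal
cube inside $P$. By induction, the mass inside $P$ right after this step is
$\sigma^*(\Sc\cap\D(P))$. So the total mass is $\sigma^*(\Sc)$.

The function $f:=2\sum_Rx_R\psi_R$ vanishes on at least half of each
$P\in\Sc$. Hence $O_P(f)=\int_Pf\ge2\ell(P)^d$. Moreover,
$\int_Q|\nabla f|v\lesssim\sum_Rx_Rw_R\lesssim w_Q\sigma^*(\Sc)$. Now
\eqref{norm} gives $\sigma(\Sc)\le B\sigma^*(\Sc)$, with $B$ independent of
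$Q$, $\T$, and $\Sc$. Lemma \ref{tree} then yields \eqref{pack}.
\end{proof}

\section{Proofs of Theorems \ref{main}(iv) and \ref{sharp} (Sharpness)}\label{s4}

Let $\kappa\in[0,1)$, and fix a power $b\ge4$ of $2$ with $b^\kappa\le b-2$.
Start with $\mathcal I_0:=\{[0,1)\}$ and write $\nu_k:=\#\mathcal I_k$. To form
$\mathcal I_{k+1}$, divide each $I\in\mathcal I_k$ into $b$ equal parts. If
$\nu_k<b^{(k+1)\kappa}$, keep all parts except the first and the last.
Otherwise, keep only the second. By induction,
\begin{equation}\label{count}
b^{k\kappa}\le\nu_k\le b^{k\kappa+1}.
\end{equation}
Each $I\in\mathcal I_k$ contains $\nu_j/\nu_k$ intervals of $\mathcal I_j$ for
$j\ge k$. Let $Z_\kappa:=\bigcap_k\overline{\bigcup_{I\in\mathcal I_k}I}$.
Since a first part is never kept, $Z_\kappa$ is \emph{porous}: every interval
$I$ contains a point at distance at least $c|I|$ from it. Constants in this
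section may depend on $n$, $p$, and $\kappa$, but not on $N$.

The first example is a discrete version of one in \cite{gyyz}.

\begin{proposition}\label{ex1}
Let $p\in[1,\infty)$, $d\in[n,n+1)$, and $N\ge2$. There is a weight $v$ with
$[v]_{A_p}\lesssim N^{p-1}$ and $\C_{p,\beta}(v)\gtrsim N^p$. If $p=1$, one can
take $v\equiv1$.
\end{proposition}

\begin{proof}
Take $\kappa:=d-n$. Let $H_k:=\mathbb Z+\bigcup_{I\in\mathcal I_k}I$ and
$h_k:=\nu_kb^{-k}\sim b^{-k(1-\kappa)}$, and define
\[
u:=\sum_{j=0}^N\frac{\one_{H_j}}{h_j}\quad\text{and}\quad v(x):=u(x_1)^{1-p}.
\]
For $k<N$, we have $u\sim1/h_k$ on $H_k\setminus H_{k+1}$, and $u\sim1/h_N$ on
$H_N$. If $I\in\mathcal I_k$ and $j\ge k$, then $|I\cap H_j|/h_j=1/\nu_k$.
Hence the average of $u$ over any $b$-adic interval of length $b^{-k}$,
$0\le k\le N$, is at most $CN/h_k$.

Let $I$ be any interval, and let $k\le N$ be maximal with $I\subset H_k$. Then
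$u\ge1/h_k$ on $I$. If $k\ge N-1$ or $I\cap H_{k+2}=\emptyset$, then also
$u\lesssim1/h_k$ on $I$. Otherwise, $I$ meets both $H_{k+2}$ and the complement
of $H_{k+1}$, so that $|I|\ge b^{-k-2}$. Covering $I$ by $b$-adic intervals of
this length gives $\fint_Iu\lesssim N/h_k$. Thus $[u]_{A_1}\lesssim N$ and
$[v]_{A_p}\le[u]_{A_1}^{p-1}\lesssim N^{p-1}$.

Let $Q_0:=[0,1)^n$ and $f(x):=\int_0^{x_1}u$. Then
$\int_{Q_0}|\nabla f|^pv=N+1$. For $k\le N/2$ and $\ell:=b^{-k}$, there are
$\nu_k\ell^{1-n}\sim\ell^{1-d}$ cubes $Q\in\D(Q_0)$ whose first edge $I$ belongs
to $\mathcal I_k$. Between the first and the last part of $I$, the function $f$
increases by at least $(N-k)/\nu_k$. So $O_Q(f)\gtrsim N\ell^d$. On the first
part of $I$ we have $u\sim1/h_k$, and hence $v(Q)\gtrsim\ell^nh_k^{p-1}$ and
$w_Q\ell^{dp}\gtrsim\ell^{d-1}$. Each $k\le N/2$ therefore contributes at least
a constant to the left-hand side of \eqref{norm} for the function $Cf/N$. This
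gives $N\lesssim\C_{p,\beta}(v)N^{1-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
If $d=n+1$, take $f:=8x_1$ and $Q_0$ with $v(Q_0)>0$. Every $Q\in\D(Q_0)$
satisfies $O_Q(f)>\ell(Q)^d$, and $\sum_{Q\in\D(Q_0)}v(Q)=\infty$. So
\eqref{norm} fails.

Now let $p=1$ and $d\in[n,n+1)$. By Proposition \ref{ex1},
$\C_{1,\beta}(1)=\infty$. Let $x_0$ be a Lebesgue point of $v$ with
$v(x_0)>0$. The weights $v(x_0+r\,\cdot)/v(x_0)$ have the same constant
$\C_{1,\beta}$ as $v$, and tend to $1$ in $L^1_{\rm loc}$ as $r\to0$. Passing to
the limit in \eqref{norm}, with $f$ and $\Sc$ fixed, we obtain
$\C_{1,\beta}(v)\gtrsim\C_{1,\beta}(1)=\infty$.
\end{proof}

For weights outside $A_p$, we use the following known inequality
\cite{hs,dd}. Let $\Omega\subset\R^n$ be a bounded \emph{John domain} with
constant $c$. This means that each $x\in\Omega$ can be joined to a fixed point
of $\Omega$ by a curve $\gamma$, parametrized by arc length from $x$, with
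$\dist(\gamma(t),\partial\Omega)\ge ct$. Then, for $p\in[1,\infty)$,
\begin{equation}\label{john}
\min_{a\in\R}\|f-a\|_{L^p(\Omega)}
\le C_{(n,p,c)}\left\|\dist(\cdot,\partial\Omega)\,|\nabla f|\,\right\|_{L^p(\Omega)}.
\end{equation}

\begin{lemma}\label{dust}
Let $n\ge2$, let $Z'\subset\R$ be nonempty, closed, and porous, and let
$Z:=(Z')^n$ and $\delta:=\dist(\cdot,Z)$. Then, for every cube $Q$,
\[
O_Q(f)\lesssim\int_Q\min\{\delta,\ell(Q)\}|\nabla f|.
\]
\end{lemma}

\begin{proof}
Since $|Z|=0$, by \eqref{john} it suffices to show that
$\Omega:=(\operatorname{int}Q)\setminus Z$ is a John domain with a constant
independent of $Q$. Let $x\in\Omega$, $r:=\dist(x,\partial\Omega)$, and
$t_j:=2^{-j}\ell(Q)$. By porosity, there are points $y^j\in Q$ with
$|y^j-x|\le\sqrt n\,t_j$, each coordinate of which is at distance at least
$ct_j$ from $Z'$ and from the endpoints of the corresponding edge of $Q$. We
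may take $y^0$ independent of $x$.

Let $J$ be the least index with $\sqrt n\,t_J\le r/2$, and join $x$ to $y^J$ by
a segment. Then join $y^j$ to $y^{j-1}$, for $j=J,\dots,1$, by changing one
coordinate at a time. The $j$-th piece has length at most $Ct_j$. It stays at
distance at least $ct_j$ from $\partial Q$. It also stays at distance at least
$ct_j$ from $Z$, because $n\ge2$ and so some coordinate is fixed on each
segment. This is the required curve.
\end{proof}

For $Z:=Z_\kappa^n$ and $D:=n\kappa$, it follows from \eqref{count} that
\begin{equation}\label{vol}
|\{x\in Q:\delta(x)\le r\}|\lesssim\ell(Q)^Dr^{n-D}
\quad\text{for }0<r\le\ell(Q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $d\in[n,n+1)$, use Proposition \ref{ex1} and
$[v]_{\Pp_p}\lesssim[v]_{A_p}$. It remains to treat $n\ge2$ and $d\in[0,n)$.
Let $Z:=Z_{d/n}^n$, so that $D=d$, and define
\[
\rho:=\min\{1,\delta+b^{-N}\},\qquad a:=p+(n-d)(p-1),\qquad v:=\rho^a.
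\]
Then $\rho^{p'}v^{1-p'}=\rho^{d-n}$ and $a+n-(n+1)p=-d(p-1)$.

We first check that $[v]_{\Pp_p}\lesssim N^{p-1}$. Let $Q$ be a cube and
$\ell:=\ell(Q)$. If $\dist(Q,Z)+b^{-N}\ge\ell$, then $v$ is comparable to a
constant on $Q$, and \eqref{Pp} holds with $K\lesssim1$. In the other case,
Lemma \ref{dust} and H\"older's inequality give
\[
O_Q(f)^p\lesssim V^{p-1}\int_Q|\nabla f|^pv,\qquad
V:=\int_Q\min\{\delta,\ell\}^{p'}v^{1-p'}.
\]
If $\ell\le1$, then $\rho\lesssim\ell$ on $Q$, and so
$w_Q\lesssim\ell^{-d(p-1)}$. Summing \eqref{vol} over the at most $CN$ dyadic
values of $r$ between $b^{-N}$ and $\ell$, we get
$V\le\int_Q\rho^{d-n}\lesssim N\ell^d$. If $\ell>1$, then
$w_Q\le\ell^{n-(n+1)p}$ and $V\lesssim N+\ell^{n+p'}$. In both cases,
$w_QV^{p-1}\lesssim N^{p-1}$.

Now let $Q_0:=[0,1)^n$ and $f:=\rho^{d-n}$. Then
$|\nabla f|^pv\lesssim\rho^{d-n}$, and so $\int_{Q_0}|\nabla f|^pv\lesssim N$.
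Let $G_j$ be the union of the $\nu_j^n\sim b^{jd}$ cubes whose edges all belong
to $\mathcal I_j$. Let $Q$ be such a cube with $\ell=b^{-k}$ and $k\le N/2$. For
$k\le j<N$, we have $\rho\lesssim b^{-j}$ on $G_j$ and
$|Q\cap G_j\setminus G_{j+1}|\sim\ell^db^{-j(n-d)}$. Hence
$\int_Qf\gtrsim N\ell^d$.

By porosity, $\rho\gtrsim\ell$ on a set $S\subset Q$ with $|S|\gtrsim|Q|$. This
gives $w_Q\ell^{dp}\gtrsim\ell^d$, and also
\[
\int_Qf\le O_Q(f)+|Q||m_Q|\lesssim O_Q(f)+\int_Sf\lesssim O_Q(f)+\ell^d.
\]
Thus $O_Q(f)\gtrsim N\ell^d$ when $N$ is large. As before, each $k\le N/2$
contributes at least a constant to the left-hand side of \eqref{norm} for
$Cf/N$. Therefore $\C_{p,\beta}(v)\gtrsim N^p$.
\end{proof}

\section{Proof of Theorem \ref{whole} (Inequality on $\R^n$)}\label{s5}

We need an extension lemma in the spirit of Jones \cite{jones}.

\begin{lemma}\label{ext}
Let $v$ be $p$-admissible. For every cube $Q_0$ and every Lipschitz $f$, there
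is a Lipschitz function $g$ with $g=f$ on $Q_0$ and
$\int_{\R^n}|\nabla g|^pv\lesssim\int_{Q_0}|\nabla f|^pv$. The constant is
independent of $Q_0$ and $f$.
\end{lemma}

\begin{proof}
Let $z$ be the center of $Q_0$ and $\ell:=\ell(Q_0)$. For
$x\notin\overline{Q_0}$, let $\pi(x)$ be the nearest point of $\overline{Q_0}$,
and put
\[
t(x):=\min\{1,|x-\pi(x)|/\ell\}\quad\text{and}\quad
x^\sharp:=\pi(x)+t(x)[z-\pi(x)].
\]
Let $R_x\subset Q_0$ be the cube with center $x^\sharp$ and edge length
$t(x)\ell/2$. Fix $\phi\in C_c^\infty((-\frac12,\frac12)^n)$ with
$0\le\phi\le1$ and $\phi=1$ on $[-\frac14,\frac14]^n$. Let
$\phi_x(y):=\phi((y-x^\sharp)/\ell(R_x))$, and define
\[
g:=f\ \text{ on }\overline{Q_0},\qquad
g(x):=\frac{\int f\phi_xv}{\int\phi_xv}\ \text{ elsewhere}.
\]
The maps $x\mapsto x^\sharp$ and $x\mapsto\ell(R_x)$ are Lipschitz with
dimensional constants, so $|\nabla_x\phi_x|\lesssim\one_{R_x}/\ell(R_x)$.
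Subtracting a constant from $f$ and using doubling and \eqref{adm}, we obtain,
for almost every $x\notin\overline{Q_0}$,
\[
|\nabla g(x)|^p\lesssim\frac1{\ell(R_x)^pv(R_x)}\min_c\int_{R_x}|f-c|^pv
\lesssim\frac1{v(R_x)}\int_{R_x}|\nabla f|^pv.
\]
Since $g$ is continuous across $\partial Q_0$, it is Lipschitz. It is constant
on $\{t=1\}$. If $t(x)<1$ and $y\in R_x$, then
$|x-y|\lesssim\ell(R_x)\sim\dist(y,\partial Q_0)$. By doubling, the integral of
$v(x)/v(R_x)$ over all such $x$ is bounded uniformly in $y$. Fubini's theorem
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whole}]
If $\C_{p,\beta}(v)<\infty$, then \eqref{global} holds, and $v$ is
$p$-admissible by \eqref{lower} and Lemma \ref{basic}.

Conversely, let $Q_0$, $f$, and $\Sc$ be as in \eqref{norm}, and let $g$ be as
in Lemma \ref{ext}. For each $Q\in\Sc$, choose
$Q'\in\bigcup_\alpha\D^\alpha$ with $Q\subset Q'$ and $\ell(Q')\le6\ell(Q)$.
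Then $O_{Q'}(g)\ge O_Q(f)\gtrsim\ell(Q')^d$ and
$w_Q\ell(Q)^{dp}\lesssim w_{Q'}\ell(Q')^{dp}$. Each $Q'$ arises from boundedly
many $Q$. So \eqref{global} for the grids $\D^\alpha$ bounds the left-hand side
of \eqref{norm} by
$C\int_{\R^n}|\nabla g|^pv\lesssim\int_{Q_0}|\nabla f|^pv$.
\end{proof}

\begin{example}\label{slit}
Let $n=2$, $p>1$, $\Sigma:=(-\infty,0]\times\{0\}$,
$\delta:=\dist(\cdot,\Sigma)$, and $v:=\delta^p$. The functions
$\min\{1,\max\{x_2,0\}/\varepsilon\}$, with $\varepsilon\to0$, violate
\eqref{adm} on $[-3,-1)\times[-1,1)$. So $v$ is not $p$-admissible.
Nevertheless, \eqref{global} holds for all $\beta\ne\frac1p$.

Indeed, let $\Sc$ be a finite subset of a dyadic grid with
$O_Q(f)>\ell(Q)^d$ for $Q\in\Sc$. Let $B$ be a disk centered at the origin that
contains its cubes. Then $B\setminus\Sigma$ is a John domain with an absolute
constant. By \eqref{john}, $\int_B|f-c|^p\lesssim\int_B|\nabla f|^pv$ for some
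$c\in\R$. Let $x\in Q\in\Sc$, and let $M$ be the Hardy--Littlewood maximal
operator. If $\ell(Q)\ge\delta(x)/4$, then
$\delta(x)a_Q(f)\le4M([f-c]\one_B)(x)$. Otherwise, $\delta\sim\delta(x)$ on
$Q$, and the Poincar\'e inequality gives
$\delta(x)a_Q(f)\lesssim M(\delta|\nabla f|)(x)$. Now \eqref{global} follows
from \eqref{geom} and the boundedness of $M$ on $L^p(\R^2)$.
\end{example}

\section{Applications to Specific Weights}\label{s6}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $v:=|x|^a$. Suppose that $a\ge n(p-1)+p$, and take $d=0$, which
corresponds to $\beta=\frac1p-1-\frac1n\in\Omega_{p,n}$. For
$f:=2\psi_{[0,1)^n}$, all cubes $Q:=[0,2^k)^n$, $k\ge0$, satisfy $O_Q(f)=2$ and
$w_Q\sim2^{k[a+n-(n+1)p]}\gtrsim1$. So \eqref{global} fails.

Now let $a<n(p-1)+p$, and let $Q$ be a cube with $\ell:=\ell(Q)$. If
$\dist(Q,0)\ge\ell$, then $v$ is comparable to a constant on $Q$. Otherwise,
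$v(Q)\lesssim\ell^{n+a}$. In this case, Lemma \ref{dust} with $Z=\{0\}$ and
H\"older's inequality give
\[
O_Q(f)^p\lesssim\left\|\,|x|^{1-\frac ap}\right\|_{L^{p'}(Q)}^p\int_Q|\nabla f|^pv
\lesssim\ell^{p-a+n(p-1)}\int_Q|\nabla f|^pv,
\]
where $p'=\infty$ if $p=1$. Hence $v\in\Pp_p$. If $p=1$, then
$w_R\sim[\ell(R)+\dist(R,0)]^a/\ell(R)$. It follows that
\[
w_R\gtrsim\left[\frac{\ell(Q)}{\ell(R)}\right]^{1-\max\{a,0\}}w_Q
\quad\text{for }R\subset Q.
\]
Since $a<1$, only boundedly many generations occur in \eqref{pack}, and so
\eqref{pack} holds. Theorem \ref{main} now gives \eqref{global} for all
$\beta\in\Omega_{p,n}$.

(ii) Let $Z:=Z_{D/n}^n$ and $v:=\dist(\cdot,Z)$. By porosity,
$w_R\sim1+\dist(R,Z)/\ell(R)$. If $\dist(Q,Z)\ge\ell(Q)$, then $v$ is
comparable to a constant on $Q$. For such $Q$, \eqref{Pp} holds with
$K\lesssim1$, and only boundedly many generations occur in \eqref{pack}.

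If $\dist(Q,Z)<\ell(Q)$, then $w_Q\sim1$, and \eqref{Pp} follows from Lemma
\ref{dust}. Thus $v\in\Pp_1$. For these cubes, $w_R\le\Lambda w_Q$ implies
$\dist(R,Z)\lesssim\Lambda\ell(R)$. By \eqref{vol}, at most
$C_{(\Lambda)}2^{kD}$ cubes of $\D_k(Q)$ have this property. So \eqref{pack}
holds if $1+n\beta>D$.

On the other hand, for $Q:=[0,1)^n$ there are $\nu_k^n\ge b^{kD}$ dyadic
subcubes $R$ of edge length $b^{-k}$ that meet $Z$. Each has $w_R\lesssim w_Q$.
So \eqref{pack} fails if $1+n\beta\le D$. Since $v$ is $1$-admissible by Lemma
\ref{basic}, Theorems \ref{main} and \ref{whole} complete the proof.
\end{proof}

\end{document}
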